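\documentclass[11pt,a4paper]{article}
\title{The Hofer--Zehnder Capacity of Non-reversible Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\begin{document}

\maketitle
\begin{abstract}
For a reversible flat Finsler torus, the Hofer--Zehnder capacity of the disc cotangent bundle is known to equal the lattice width of the fibre. We show that this fails without reversibility, on $T^n$ for every $n\ge4$. The capacity is at most two thirds of the perimeter of certain lattice polygons, and the constant $2/3$ is attained. More generally, we compute the capacity of a family of cyclic quotients of hypersurface complements in $\CP^n$. One of them is a Liouville domain whose Reeb orbits all have integer action and whose capacity is $50/3$. The upper bound comes from a min-max argument for holomorphic lines through two points of a finite cover, and the lower bound from an explicit Hamiltonian.
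\end{abstract}
\tableofcontents

\section{Introduction}
This paper determines the Hofer--Zehnder capacity of a family of non-reversible flat tori, and shows that it need not be a sum of lengths of closed geodesics.

\subsection{The Hofer--Zehnder capacity}
Let $(M,\omega)$ be a noncompact symplectic manifold without boundary. A smooth function $H:M\to[0,\infty)$ is \emph{admissible} if it has compact support, it equals its maximum on a nonempty open set, and every nonconstant periodic orbit of its Hamiltonian flow has period greater than $1$. The \emph{Hofer--Zehnder capacity} \cite{HZ90,HZ94} is
\begin{equation}
\cHZ(M,\omega)=\sup\{\max H\mid H\text{ is admissible}\}.
\end{equation}
For a manifold with boundary we take the capacity of the interior. The capacity is monotone under symplectic embeddings of codimension zero, and $\cHZ(M,t\omega)=t\,\cHZ(M,\omega)$ for $t>0$.

Hofer and Zehnder proved that the capacity of a smooth bounded convex domain in $\R^{2n}$ is the least action of a closed characteristic on its boundary. For other manifolds, upper bounds usually come from holomorphic curves, following Hofer and Viterbo \cite{HV92} (see also \cite{Lu06}), or from Floer homology, as in \cite{Iri14}. On a Liouville domain such bounds are sums of actions of Reeb orbits. As far as we know, so is every exact value in the literature.

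It is natural to ask whether the capacity of a Liouville domain, when finite, is always such a sum, as the ECH capacities are \cite{Hut11}. For a disc cotangent bundle this would express the capacity through lengths of closed geodesics. Bimmermann and Sohn \cite{BS26} study the capacity from this point of view, and they note that no general analogue of the formula for convex domains is known.

\subsection{Flat Finsler tori}
Let $T^n=\R^n/\Z^n$, and let $\Omega\subset(\R^n)^*$ be a compact convex set containing the origin in its interior. Put
\begin{equation}
X_\Omega=T^n\times\Omega\subset T^*T^n,\qquad \ell_\Omega(v)=\max_{\xi\in\Omega}\langle\xi,v\rangle .
\end{equation}
If $\partial\Omega$ is smooth and positively curved, then $\ell_\Omega$ is a flat Finsler metric and $X_\Omega$ is its unit disc cotangent bundle. The closed geodesics in the class $v\in\Z^n\setminus\{0\}$ are straight and have length $\ell_\Omega(v)$. The metric is \emph{reversible} if $\Omega=-\Omega$.

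The \emph{lattice width} of $\Omega$ is
\begin{equation}
w(\Omega)=\min_{v\in\Z^n\setminus\{0\}}\big(\ell_\Omega(v)+\ell_\Omega(-v)\big).
\end{equation}
After a change of lattice basis, the interior of $X_\Omega$ lies in a product of annuli, one of which has area $w(\Omega)$. This product embeds in the standard symplectic cylinder of capacity $w(\Omega)$, so
\begin{equation}\label{eq:width bound}
\cHZ(X_\Omega)\le w(\Omega).
\end{equation}
Benedetti, Bimmermann and Zehmisch \cite{BBZ24} proved that equality holds for all reversible flat Finsler tori, where $w(\Omega)$ is twice the systole. To our knowledge it has remained open whether equality holds without reversibility.

\subsection{Main results}
Our first result gives a second upper bound, shows that it is sharp, and shows that it can be smaller than (\ref{eq:width bound}).

\begin{theorem}\label{thm:tori}
\leavevmode
\begin{enumerate}
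\item Suppose that $v_0,\dots,v_n\in\Z^n$ add up to zero and generate a proper subgroup of finite index. Then, for every $\Omega$,
\begin{equation}\label{eq:two thirds}
\cHZ(X_\Omega)\le\frac23\sum_{i=0}^n\ell_\Omega(v_i).
\end{equation}
\item Let $p$ be an odd prime and $n\ge p-1$. Then there are a simplex $\Omega\subset(\R^n)^*$ and vectors $v_i$ as above such that
\begin{equation}
\sum_{i=0}^n\ell_\Omega(v_i)=1,\qquad \cHZ(X_\Omega)=\frac23,\qquad w(\Omega)=\frac{p-1}{p}.
\end{equation}
\end{enumerate}
\end{theorem}

Taking $p=3$, we see that the constant in (\ref{eq:two thirds}) is optimal for every $n\ge2$. Taking $p=5$, we see that (\ref{eq:width bound}) can be strict for every $n\ge4$. Both sides of (\ref{eq:width bound}) are continuous in $\Omega$, so strict inequality persists for smooth Finsler metrics near these examples.

We deduce Theorem \ref{thm:tori} from a statement about projective space. Let $\omega$ be the Fubini--Study form on $\CP^n$, scaled so that a line has area $1$.

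\begin{theorem}\label{thm:main}
Let $p\ge2$ be an integer and $\zeta=e^{2\pi i/p}$. Suppose that
\begin{itemize}
\item $g\in U(n+1)$ satisfies $g^p=1$;
\item $f\ne0$ is a homogeneous polynomial of degree $p$ on $\C^{n+1}$ with $f\circ g=\zeta f$;
\item $D\subset\CP^n$ is a $g$-invariant algebraic hypersurface containing $\{f=0\}$.
\end{itemize}
Then $G=\langle g\rangle$ acts freely on $\CP^n\setminus D$, and the quotient $M=(\CP^n\setminus D)/G$ has the following properties.
\begin{enumerate}
\item $\cHZ(M,\omega)\le2/3$.
\item If $p$ is odd and every $p$-th root of unity is an eigenvalue of $g$, then $\cHZ(M,\omega)=2/3$.
\end{enumerate}
\end{theorem}

The value $2/3$ does not depend on $p$, whereas the actions of closed orbits do. This answers the question on sums of actions in the negative.

\begin{cor}\label{cor:actions}
\leavevmode
\begin{enumerate}
\item There is a smooth flat Finsler metric on $T^4$ for which the Hofer--Zehnder capacity of the unit disc cotangent bundle is not a sum of lengths of closed geodesics.
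\item There is an eight-dimensional Liouville domain with periodic Reeb flow such that every closed Reeb orbit has integer action and the Hofer--Zehnder capacity is $50/3$.
\end{enumerate}
\end{cor}

\begin{remark}
In the second example the capacity lies outside the additive group generated by the actions.
\end{remark}

\begin{remark}
The manifolds in Theorem \ref{thm:main}(2) have Gromov width $1/2$, see Remark \ref{rem:gromov}. For the tori with $p=5$, the Gromov width, the Hofer--Zehnder capacity and the lattice width are therefore $1/2$, $2/3$ and $4/5$.
\end{remark}

\subsection{Strategy of the proof}
An admissible function on $M$ lifts to a $G$-invariant function $H$ on $\CP^n$. Let $L$ be its maximum, attained at a point $P$ and hence also at $gP$. We choose an almost complex structure for which a holomorphic sphere spends area at least $\delta$ each time it passes through a range of values of $H$ of length $\delta$. A line has area $1$, so the task is to find lines that cross the levels of $H$ often.

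Let $h$ be the level below which $P$ and $gP$ lie in the same component of the superlevel set of $H$. A line through $P$ and $gP$ crosses every level at least once, and the levels above $h$ at least twice. This is a version of Gromov's two-ball argument \cite{Gro85}, and it gives
\begin{equation}\label{eq:first}
2L-h\le1 .
\end{equation}
For $h$ close to $L$ this says little. In that case, however, high superlevel sets contain a loop that is not contractible in $\CP^n\setminus D$. We keep one point of the line at $P$ and move the other around this loop. A degree argument shows that one of the resulting lines crosses all levels below $h$ at least twice, so
\begin{equation}\label{eq:second}
L+h\le1 .
\end{equation}
Adding the two inequalities gives $3L\le2$.

They also tell us what an optimal $H$ should look like: its peaks must merge at height $1/3$. We place the peaks at the fixed points of a torus action, and add up functions supported in balls of capacity $2/3$ around them. These balls overlap in pairs. After deforming the K\"ahler form, $D$ meets the balls only near some slits in the overlaps. Each overlap has just enough room to bring the function down to zero on its slits without creating short orbits.

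\subsection{Directions for future work}
\textbf{Other flat tori.} We do not know whether (\ref{eq:width bound}) is always an equality for $n=2$ and $n=3$. In Theorem \ref{thm:tori}(2) the ratio $\cHZ(X_\Omega)/w(\Omega)$ tends to $2/3$ as $p\to\infty$, and it would be interesting to know whether it can ever be smaller than $2/3$.

\textbf{Riemannian metrics.} For reversible flat metrics, (\ref{eq:two thirds}) never improves on (\ref{eq:width bound}). Our examples thus leave open whether the capacity of a Riemannian disc cotangent bundle is a sum of lengths of closed geodesics. Flat Klein bottles, whose capacity is not known in general \cite{BS26}, would be a first test.

\subsection{Organization of the paper}
Section \ref{sec:setup} fixes notation and records the topological facts about $\CP^n\setminus D$ that we need. Section \ref{sec:crossing} estimates the area that a holomorphic sphere spends in crossing levels of $H$. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:examples} derives Theorem \ref{thm:tori} and Corollary \ref{cor:actions}.

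\section{The setup}\label{sec:setup}
We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $\omega=dd^c\log|x|^2$ in homogeneous coordinates $x=(x_0,\dots,x_n)$. The Hamiltonian flow of
\begin{equation}
I_k=|x_k|^2/|x|^2
\end{equation}
turns the coordinate $x_k$ through one revolution per unit time.

Let $p,g,f,D$ be as in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:free}
For $0<k<p$, the map $g^k$ has no fixed point in $\CP^n\setminus D$.
\end{lemma}
\begin{proof}
If $g^kx=\lambda x$ with $x\neq0$, then $\lambda^p=1$. Hence $\zeta^kf(x)=f(g^kx)=\lambda^pf(x)=f(x)$, so $f(x)=0$.
\end{proof}

The affine hypersurface $F=\{f=1\}\subset\C^{n+1}$ is a $p$-fold cover of $\CP^n\setminus\{f=0\}$, and the $p$-th roots of unity act simply transitively on its fibres. Its monodromy defines a homomorphism $H_1(\CP^n\setminus D;\Z)\to\Z/p$.

\begin{definition}
A loop in $\CP^n\setminus D$ is \emph{essential} if this homomorphism does not vanish on it, that is, if its lifts to $F$ are not closed.
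\end{definition}

\begin{lemma}\label{lem:loop}
If $\sigma$ is a path in $\CP^n\setminus D$ from a point $P$ to $gP$, then the concatenation of $\sigma,g\sigma,\dots,g^{p-1}\sigma$ is an essential loop.
\end{lemma}
\begin{proof}
Lift $\sigma$ to a path $\hat\sigma$ in $F$ starting at $\hat P$. It ends at $\lambda g\hat P$ for some $\lambda\in\C$, and $1=f(\lambda g\hat P)=\lambda^p\zeta$. The linear map $\hat g=\lambda g$ therefore preserves $F$. The paths $\hat\sigma,\hat g\hat\sigma,\dots,\hat g^{p-1}\hat\sigma$ concatenate to a lift of the loop, which ends at $\hat g^p\hat P=\zeta^{-1}\hat P\ne\hat P$.
\end{proof}

We will also need smooth versions of the maximum and the minimum. For $\eta>0$, choose a smooth convex function $\beta:\R\to\R$ with $\beta(t)=|t|$ for $|t|\ge\eta$, and put
\begin{equation}
{\max}_\eta(a,b)=\tfrac12\big(a+b+\beta(a-b)\big),\qquad {\min}_\eta(a,b)=\tfrac12\big(a+b-\beta(a-b)\big).
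\end{equation}
These agree with the maximum and the minimum when $|a-b|\ge\eta$, and ${\min}_\eta\le\min$. The two partial derivatives of each are nonnegative and add up to $1$. Since ${\max}_\eta$ is convex, it takes a pair of strictly plurisubharmonic functions to a strictly plurisubharmonic function.

\section{The area of a crossing}\label{sec:crossing}
In this section $(X,\omega)$ is any closed symplectic manifold, and $H:X\to\R$ is a smooth function whose nonconstant periodic orbits all have period greater than $1$. We fix a finite union $K\subset H(X)$ of disjoint compact intervals of regular values.

\begin{definition}
Given a positive integer $N$, a \emph{window} is an interval $W=[\frac iN,\frac{i+1}N]\subset K$ with $i\in\Z$. A \emph{crossing} of $W$ by a smooth map $u:S^2\to X$ is a connected component of $(H\circ u)^{-1}(W)$ on which $H\circ u$ takes both endpoints of $W$ as values. We write $\nu_u(W)$ for the number of crossings.
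\end{definition}

\begin{proposition}\label{prop:crossing}
For every sufficiently large $N$ there is an $\omega$-compatible almost complex structure $J_N$ on $X$ such that every $J_N$-holomorphic sphere $u$ satisfies
\begin{equation}\label{eq:crossing}
\frac1N\sum_W\nu_u(W)\le\int_{S^2}u^*\omega .
\end{equation}
\end{proposition}

We obtain $J_N$ by stretching along all the levels in $K$ at once. Stretching of this kind, with no contact type assumption, is used by Fish and Hofer \cite{FH22}. The passage from holomorphic curves to invariant measures is developed by Prasad \cite{Pra23}. The argument below is self-contained apart from the monotonicity lemma.

\subsection{The almost complex structure}
Over each interval of $K$, trivialize the fibration $H$. This gives coordinates $(c,y)$ with $c=H$ and $y$ in a closed manifold $Y$, in which
\begin{equation}
\omega=dc\wedge\lambda_c+\omega_c
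\end{equation}
for smooth families of $1$-forms $\lambda_c$ and $2$-forms $\omega_c$ on $Y$. Let $R_c$ be the vector field spanning $\ker\omega_c$ with $\lambda_c(R_c)=1$. Up to sign, it is the Hamiltonian vector field of $H$ on the level $c$. Choose a smooth family of $\omega_c$-compatible complex structures $j_c$ on $\ker\lambda_c$, and set
\begin{equation}
J_N\partial_c=NR_c,\qquad J_N|_{\ker\lambda_c}=j_c .
\end{equation}
The plane spanned by $\partial_c$ and $R_c$ is $\omega$-orthogonal to $\ker\lambda_c$, so $J_N$ is compatible with $\omega$. Extend it in any way to a compatible almost complex structure on $X$.

\subsection{Proof of the crossing inequality (Proposition \ref{prop:crossing})}
For a crossing $C$ of $W$, let $C^\circ$ be the set of points of $C$ at which $H\circ u$ lies in the interior of $W$. The sets $C^\circ$ are open in $S^2$ and pairwise disjoint, and $u^*\omega\ge0$ for a holomorphic sphere. So Proposition \ref{prop:crossing} follows from the next lemma.

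\begin{lemma}
If $N$ is sufficiently large, then $\int_{C^\circ}u^*\omega>1/N$ for every crossing $C$ of a window by a $J_N$-holomorphic sphere $u$.
\end{lemma}

\begin{proof}
Suppose not. Then for a sequence $N\to\infty$ there are spheres $u_N$ and crossings $C_N$ of windows $[a_N,a_N+\frac1N]$ with $\int_{C_N^\circ}u_N^*\omega\le1/N$. We may assume that $a_N\to a$ within one interval of $K$. We will find a closed orbit of $R=R_a$ of period at most $1$.

\emph{Step 1: a limit measure.} Use $s=N(c-a_N)$ to identify the preimage of the window under $H$ with $[0,1]\times Y$. Then $J_N\partial_s=R_c$. Give this manifold the $J_N$-invariant metric in which $\partial_s$ and $R_c$ are orthonormal and orthogonal to $\ker\lambda_c$, and which equals $\omega_c(\cdot,j_c\cdot)$ on $\ker\lambda_c$. As $N\to\infty$, the almost complex structures converge smoothly, and the metrics converge smoothly to a product metric. Below, $B_r$ denotes a closed ball for the limit metric.

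Let $e$ be a unit tangent vector to $u_N$ at an immersed point, and let $e'$ be its component in $\ker\lambda_c$. In terms of the induced area form $dA$,
\begin{equation}
u_N^*\omega=\Big(\tfrac1N(1-|e'|^2)+|e'|^2\Big)\,dA .
\end{equation}
It follows that
\begin{equation}\label{eq:area bounds}
\int_{C_N^\circ}dA\le1,\qquad \int_{C_N^\circ}|e'|^2\,dA\le\frac1N .
\end{equation}
Let $\mu_N$ be the push-forward of $dA$ from $C_N^\circ$ to $(0,1)\times Y$. A subsequence converges, against compactly supported continuous functions, to a measure $\mu$ of mass at most $1$. We have $e\wedge J_Ne=\partial_s\wedge R_c+O(|e'|)$. So (\ref{eq:area bounds}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:current}
\int_{C_N^\circ}u_N^*\alpha\longrightarrow\int\alpha(\partial_s,R)\,d\mu
\end{equation}
for every compactly supported $2$-form $\alpha$ on $(0,1)\times Y$.

The map $u_N:C_N^\circ\to(0,1)\times Y$ is proper. By Stokes' theorem, the left side of (\ref{eq:current}) vanishes for $\alpha=d(\chi\lambda_a)$ and for $\alpha=d(\chi\,ds)$, where $\chi$ is any compactly supported smooth function. Hence
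\begin{equation}
\int\partial_s\chi\,d\mu=\int R\chi\,d\mu=0 .
\end{equation}
This means that $\mu=ds\otimes m$, where $m$ is an $R$-invariant measure on $Y$ with $m(Y)\le1$.

\emph{Step 2: the support of $m$.} The monotonicity lemma \cite[\S4.3]{Sik94} says that a nonconstant holomorphic curve, which passes through the centre of a ball of small radius $r$ and is proper in that ball, has area at least $\kappa r^2$ there. This is a local statement, and the constants are uniform along our convergent sequence of structures. So there are $\kappa,r_0>0$ such that
\begin{equation}\label{eq:monotonicity}
\mu_N(B_r(x))\ge\kappa r^2\qquad\text{for }r\le r_0\text{ and }x\in u_N(C_N)\cap\big([\tfrac14,\tfrac34]\times Y\big).
\end{equation}
If $x$ is a limit of such points as $N\to\infty$, then $\mu(B_r(x))\ge\kappa r^2$, and in particular $x\in\supp\mu$.

Each $C_N$ is connected, so it contains a point with $s=\frac12$. Thus $m\ne0$. For $y\in\supp m$, the point $(\frac12,y)$ is a limit of points as in (\ref{eq:monotonicity}), and we obtain
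\begin{equation}
m(B_r(y))\ge\kappa r/2\qquad\text{for }r\le r_0 .
\end{equation}
Take finitely many disjoint embedded compact orbit segments in $\supp m$, of total length $\ell$. For small $r$ they contain the centres of at least $\ell/(4r)$ disjoint balls of radius $r$. Therefore $\ell\le8/\kappa$. Since $R$ has unit length, every orbit in the invariant set $\supp m$ is closed. Since the periods exceed $1$, there are only finitely many of them.

\emph{Step 3: integrality.} Let $\gamma$ be one of these orbits, with minimal period $T$. By invariance, $m$ restricts on $\gamma$ to $k\,dt$ for a constant $k>0$. Choose a closed tubular neighbourhood $V$ of $\gamma$ that misses the other orbits, and a smooth map $\theta:V\to\R/T\Z$ extending the time parameter of $\gamma$.

By Step 2, for large $N$ the set $u_N(C_N)$ avoids $[\frac14,\frac34]\times V'$, where $V'$ is a fixed small neighbourhood of $\partial V$. So $(s,\theta)\circ u_N$ is a proper map from the part of $C_N^\circ$ lying over $(\frac14,\frac34)\times\Int V$ to the cylinder $(\frac14,\frac34)\times\R/T\Z$. Let $d_N\in\Z$ be its degree. Choose $\chi\in C_c^\infty(\frac14,\frac34)$ with integral $1$, and apply (\ref{eq:current}) to $\chi(s)\,ds\wedge d\theta$, cut off inside $V'$. The result is $d_NT\to kT$.

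Hence $k$ is a positive integer, and $T\le kT\le m(Y)\le1$. This contradicts the assumption on $H$.
\end{proof}

\section{The upper bound}\label{sec:upper}
We now prove Theorem \ref{thm:main}(1). Take an admissible function on $M$ with maximum $L>0$, lift it to $\CP^n\setminus D$, and extend it by zero. We obtain a smooth $G$-invariant function $H:\CP^n\to[0,L]$ that vanishes near $D$. Its nonconstant periodic orbits project to nonconstant periodic orbits in $M$, so their periods exceed $1$.

\subsection{Lines and their crossings}
Let $J$ be an $\omega$-compatible almost complex structure on $\CP^n$. A \emph{$J$-line} is a $J$-holomorphic sphere in the class of a line. Let $\mathcal M_J$ be the space of $J$-lines with two distinct marked points $(u,z_0,z_1)$, modulo reparametrization, and put $\ev(u,z_0,z_1)=(u(z_0),u(z_1))$. Because the class of a line has the least positive area, every $J$-line is simple and no bubbling occurs. This gives the following standard facts, see \cite{Gro85} and \cite[Chapters 3, 5 and 7]{MS12}.
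\begin{itemize}
\item Suppose that $J_k\to J$ smoothly, and that elements of $\mathcal M_{J_k}$ have evaluations converging to a pair of distinct points. Then, after reparametrization, a subsequence converges smoothly to an element of $\mathcal M_J$.
\item For a dense set of $J$, the space $\mathcal M_J$ is an oriented manifold of dimension $4n$. Over the complement of the diagonal in $\CP^n\times\CP^n$, the map $\ev$ is proper of degree $1$.
\item Consequently, for every $J$, any two distinct points lie on a $J$-line.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $u$ be a $J$-line through a point where $H=L$, and let $W=[a,b]\subset(0,L)$ be a window. Then $\nu_u(W)\ge1$. Moreover, $\nu_u(W)\ge2$ in each of the following cases:
\begin{enumerate}
\item two points of $\{H\circ u>b\}$ lie in different components of $\{H\circ u\ge a\}$;
\item $u$ maps some loop in $\{H\circ u>b\}$ to an essential loop.
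\end{enumerate}
\end{lemma}
\begin{proof}
The line has positive intersection number with $D$, so $H\circ u$ has a zero. Consider any path from a point $z$ with $H(u(z))>b$ to a zero of $H\circ u$. Stop it when it first reaches the value $a$, and keep the part after it last takes the value $b$. This part lies in a crossing, and that crossing lies in the component of $\{H\circ u\ge a\}$ containing $z$. This proves the first assertion and case (1).

In case (2), recall that the first homology of an open subset of $S^2$ is generated by simple closed curves. So we may take the loop to be simple. Since its image is essential, $u$ meets $D$ on each of the two discs that it bounds. Each disc therefore contains a path from the loop to a zero of $H\circ u$. The two resulting crossings are separated by the loop, so they are distinct.
\end{proof}

\subsection{Moving a point around an essential loop}
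\begin{definition}
An element $(u,z_0,z_1)\in\mathcal M_J$ is \emph{simply joined} if there is $c>0$ such that $z_0$ and $z_1$ are connected by a path in $\{H\circ u>c\}$, and $u$ maps no loop in $\{H\circ u>c\}$ to an essential loop.
\end{definition}

\begin{lemma}\label{lem:minmax}
Let $P\in\CP^n\setminus D$, and let $\gamma:S^1\to\CP^n\setminus(D\cup\{P\})$ be an essential loop. For every compatible $J$, there is an element of $\mathcal M_J$ with $u(z_0)=P$ and $u(z_1)\in\gamma(S^1)$ that is not simply joined.
\end{lemma}
\begin{proof}
For a simply joined element, lift the image of the connecting path to $F$. This gives a bijection from the fibre of $F$ over $u(z_0)$ to the fibre over $u(z_1)$, which we call the \emph{transport}. It does not depend on $c$ or on the path. Indeed, given two choices, both paths lie in $\{H\circ u>c\}$ for the smaller value of $c$, and the loop that they form is not mapped to an essential loop.

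Being simply joined is an open condition under $C^0$-small changes of $u$. To see this, choose $\delta>0$ so that the connecting path lies in $\{H\circ u>c+2\delta\}$. If $u'$ is close enough to $u$, then the set $\{H\circ u'>c+\delta\}$ contains the path and is contained in $\{H\circ u>c\}$. On this set, $u'$ and $u$ are homotopic as maps to $\CP^n\setminus D$. So $u'$ is simply joined. The same path computes the transport for all such $u'$, so the transport varies continuously.

Suppose that the lemma fails. By compactness and openness, for every $J'$ close to $J$ and every loop $t\mapsto(P'(t),\gamma'(t))$ close to $t\mapsto(P,\gamma(t))$, all elements of
\begin{equation}
Z=\big\{([u,z_0,z_1],t)\in\mathcal M_{J'}\times S^1\ \big|\ u(z_0)=P'(t),\ u(z_1)=\gamma'(t)\big\}
\end{equation}
are simply joined. Choose $J'$ in the dense set above, and choose the loop smooth and transverse to $\ev$. Then $Z$ is a closed oriented $1$-manifold, and the projection $Z\to S^1$ has degree $1$.

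The loop $P'$ stays near $P$, so it has a closed lift to $F$. Applying the transport to this lift gives, for each point of $Z$, a point of $F$ over $\gamma'(t)$. Thus the projection $Z\to S^1$ factors continuously through the pulled back cover $\gamma'^*F\to S^1$. Every component of this cover has degree equal to the order of the monodromy of $\gamma'$ in $\Z/p$. This order is greater than $1$, because $\gamma'$ is essential, and it divides the degree of $Z\to S^1$. This is a contradiction.
\end{proof}

\subsection{The two inequalities (proof of Theorem \ref{thm:main}(1))}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The action of $G$ is free by Lemma \ref{lem:free}. Fix a point $P$ with $H(P)=L$. Let $h\in[0,L]$ be the supremum of those $c>0$ for which $P$ and $gP$ lie in the same component of $\{H>c\}$, with $h=0$ if there is no such $c$.

Let $\epsilon>0$. The critical values of $H$ form a compact set of measure zero. So there is a finite union $K\subset(0,L)$ of disjoint compact intervals of regular values, with total length at least $L-\epsilon$. Take $N\ge1/\epsilon$ so large that Proposition \ref{prop:crossing} applies and the windows have total length at least $L-2\epsilon$. Put $J=J_N$.

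Let $u$ be a $J$-line through $P$, and let $E\subset(0,L)$ be an open interval. Suppose that $\nu_u(W)\ge2$ for all windows $W\subset E$, with at most two exceptions. The windows contained in $E$ have total length at least $|E|-4\epsilon$. By Lemma \ref{lem:count}, every window is crossed at least once. So (\ref{eq:crossing}) gives
\begin{equation}\label{eq:budget}
1\ge(L-2\epsilon)+(|E|-6\epsilon)=L+|E|-8\epsilon .
\end{equation}
We apply this to two lines.

First, let $u$ be a $J$-line with $u(z_0)=P$ and $u(z_1)=gP$. If $W=[a,b]\subset(h,L)$, then $z_0$ and $z_1$ lie in different components of $\{H\circ u\ge a\}$, by the definition of $h$. So Lemma \ref{lem:count}(1) applies, and (\ref{eq:budget}) holds with $E=(h,L)$. Letting $\epsilon\to0$ proves (\ref{eq:first}). If $h=0$, this gives $L\le1/2$ and we are done.

Next, suppose that $0<c<h$. The set $\{H>c\}$ is open and $G$-invariant, and it contains a path from $P$ to $gP$. By Lemma \ref{lem:loop} it contains an essential loop, which we may perturb to avoid $P$. Lemma \ref{lem:minmax} gives an element $(u,z_0,z_1)$ that is not simply joined, with $u(z_0)=P$ and $H(u(z_1))>c$. Let $c_*$ be the supremum of those $c'>0$ for which $z_0$ and $z_1$ lie in the same component of $\{H\circ u>c'\}$, with $c_*=0$ if there is no such $c'$. Consider a window $W=[a,b]\subset(0,c)$.
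\begin{itemize}
\item If $a>c_*$, then $z_0$ and $z_1$ lie in different components of $\{H\circ u\ge a\}$, so Lemma \ref{lem:count}(1) applies.
\item If $b<c_*$, then $z_0$ and $z_1$ are connected in $\{H\circ u>b\}$. The element is not simply joined, so $u$ maps some loop in this set to an essential loop, and Lemma \ref{lem:count}(2) applies.
\end{itemize}
At most two windows contain $c_*$. Hence (\ref{eq:budget}) holds with $E=(0,c)$. Letting $\epsilon\to0$ and $c\to h$ proves (\ref{eq:second}).

The sum of (\ref{eq:first}) and (\ref{eq:second}) is $3L\le2$.
\end{proof}

\section{The lower bound}\label{sec:lower}
In this section $p$ is odd and every $p$-th root of unity is an eigenvalue of $g$.

For a generic $v\in\C^{n+1}$, the vectors $v,gv,\dots,g^{p-1}v$ are linearly independent and $[v]\notin D$. Complete them to a basis by eigenvectors of $g$. Write the resulting coordinates as $(z,w)$, where $z=(z_j)_{j\in\Z/p}$ and $w\in\C^{n+1-p}$. Then $g$ permutes the $z_j$ cyclically and acts diagonally on $w$. Let $\omega'$ be the Fubini--Study form of these coordinates, which is $G$-invariant. Throughout this section, the functions $I_k$ refer to these coordinates.

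Let $\Phi(z,w)$ be a reduced homogeneous equation of $D$, of degree $d$, and put $\Phi_0(z)=\Phi(z,0)$. The points $[g^jv]$ do not lie on $D$, so each monomial $z_j^d$ occurs in $\Phi_0$. For $i\ne j$, set all the variables except $z_i$ and $z_j$ equal to zero in $\Phi_0$. The resulting binary form vanishes at finitely many ratios $z_i/z_j$, all of them in $\C^*$. Let $\Theta_{ij}\subset\R/\Z$ be the set of their arguments divided by $2\pi$. Define the \emph{slits}
\begin{equation}
S_{ij}=\Big\{I_i=I_j>\tfrac13,\ \tfrac1{2\pi}\arg(z_i/z_j)\in\Theta_{ij}\Big\}
\end{equation}
and the $G$-invariant open set
\begin{equation}
U=\Big\{\max_{j\in\Z/p}I_j>\tfrac13\Big\}\setminus\bigcup_{i\ne j}S_{ij}.
\end{equation}
At any point, at most two of the functions $I_j$ exceed $1/3$.

\subsection{Moving the hypersurface towards the slits}
\begin{proposition}\label{prop:embedding}
Let $Q\subset U$ be compact and $G$-invariant, and let $0<t<1$. There is a $G$-equivariant diffeomorphism $\varphi$ of $\CP^n$ such that $\varphi(Q)\cap D=\emptyset$ and $\varphi^*\omega=t\omega'$ near $Q$.
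\end{proposition}

The first step below is an explicit case of the degeneration of toric K\"ahler structures under which hypersurfaces approach their tropical limits, as studied in \cite{BFMN11}. The second step is the usual patching of plurisubharmonic functions, followed by Moser's argument.

\begin{proof}
\emph{Step 1: a K\"ahler form for which $Q$ avoids $D$.} For $\tau\ge0$, apply the diffeomorphism $x\mapsto e^{\tau|x|^2}x$ of $\C$ to each coordinate of $\C^{n+1}$. This carries the standard symplectic form to a sum of positive, rotation invariant area forms on the factors, which is a K\"ahler form. The image of the unit sphere is a level set of the moment map of the diagonal circle action. It meets each complex line through the origin transversely in one circle, so its K\"ahler quotient is $\CP^n$ with the usual complex structure. It follows that the map $\Psi_\tau:\CP^n\to\CP^n$, which multiplies the $k$-th coordinate by $e^{\tau I_k}$ for every $k$, is a diffeomorphism and that $(\Psi_\tau)_*\omega'$ is K\"ahler. This map is $G$-equivariant and isotopic to the identity.

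We claim that $\Psi_\tau(Q)$ is disjoint from $\{\Phi_0(z)=0\}$ for large $\tau$. Otherwise there are $\tau\to\infty$ and points $q_\tau\to q\in Q$ at which $\Phi_0(y)=0$, where $y_j=e^{\tau I_j}z_j$. Divide $y$ by its norm and pass to a limit $y^\infty\ne0$. Then $\Phi_0(y^\infty)=0$, and $y^\infty_k=0$ whenever $I_k(q)<\max_{j\in\Z/p}I_j(q)$. Since each $z_j^d$ occurs in $\Phi_0$, the vector $y^\infty$ has at least two nonzero entries, say with indices $i$ and $j$. So $I_i(q)=I_j(q)>1/3$, and all other entries vanish. The ratios $y_i/y_j$ and $z_i/z_j$ have the same argument, so $q\in S_{ij}$. This contradicts $q\in U$.

Fix such a $\tau$, and let $\Psi$ be $\Psi_\tau$ followed by the equivariant linear map $(z,w)\mapsto(z,\delta w)$. As $\delta\to0$ we have $\Phi(z,\delta w)\to\Phi_0(z)$. So for small $\delta>0$ the compact set $Q'=\Psi(Q)$ is disjoint from $D$. The form $\omega_1=\Psi_*\omega'$ is K\"ahler, $G$-invariant and cohomologous to $\omega$.

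\emph{Step 2: returning to $\omega$.} On $\CP^n\setminus D$ we have $\omega=dd^c\psi_0$, where
\begin{equation}
\psi_0=\log|x|^2-\tfrac1d\log|\Phi(x)|^2
\end{equation}
and $|x|$ is the original norm. This function is $G$-invariant and tends to $+\infty$ at $D$. By the $dd^c$-lemma and averaging, $\omega_1=\omega+dd^c\phi$ for a smooth invariant function $\phi$ on $\CP^n$. Put $\psi_1=t(\psi_0+\phi)+C$, with $C$ so large that $\psi_1>\psi_0+1$ on $Q'$. Since $t<1$, we have $\psi_1<\psi_0-1$ near $D$.

The function $\psi={\max}_1(\psi_0,\psi_1)$ is invariant and strictly plurisubharmonic. It equals $\psi_1$ near $Q'$ and $\psi_0$ near $D$. Apply Moser's argument to the K\"ahler forms $\omega+s\,dd^c(\psi-\psi_0)$, $0\le s\le1$, using the invariant compactly supported primitive $d^c(\psi-\psi_0)$. We obtain an equivariant diffeomorphism $\varphi_1$, supported away from $D$, with $\varphi_1^*\omega=dd^c\psi$ on $\CP^n\setminus D$. Near $Q'$ this form is $t\omega_1$. So $\varphi=\varphi_1\circ\Psi$ has the required properties.
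\end{proof}

\begin{remark}\label{rem:gromov}
The set $\{I_0>1/2\}\subset U$ is an open ball of capacity $1/2$ that is disjoint from its translates under $G$. By Proposition \ref{prop:embedding}, the Gromov width of $M$ is at least $1/2$. Conversely, a ball in $M$ lifts to $p$ disjoint balls in $\CP^n$, so the two-ball theorem \cite{Gro85} shows that the width is at most $1/2$.
\end{remark}

\subsection{Construction of the Hamiltonian}
\begin{proposition}\label{prop:hamiltonian}
For every sufficiently small $\eta>0$, there is a $G$-invariant function $H$ with compact support in $U$ that descends to an admissible function on $(U/G,\omega')$ with maximum at least $2/3-12\eta$.
\end{proposition}

Step 3 uses the familiar device of filling a rectangle by nested discs, as in the packing constructions of Traynor \cite{Tra95} and Schlenk \cite{Sch05}.

\begin{proof}
\emph{Step 1: a sum of peaks.} Choose a smooth function $k:[0,1]\to\R$ with $0\le k'\le1$, such that $k(t)=0$ for $t\le\frac13$ and $k(t)=t-\frac13-\eta$ for $t\ge\frac13+2\eta$. Then
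\begin{equation}\label{eq:k}
t-\tfrac13-\eta\le k(t)\le t-\tfrac13\qquad\text{for }t\ge\tfrac13 .
\end{equation}
Put
\begin{equation}
H_0=\sum_{j\in\Z/p}k(I_j).
\end{equation}
The flow of $H_0$ preserves every $I_j$ and turns each homogeneous coordinate at a constant rate in $[0,1]$. On a nonconstant orbit, the ratio of some pair of nonzero coordinates turns at a nonzero rate of absolute value at most $1$. So the nonconstant periodic orbits of $H_0$ have period at least $1$.

\emph{Step 2: coordinates on an overlap.} The \emph{overlaps} $\{I_i>\frac13,\ I_j>\frac13\}$ are pairwise disjoint. Since $p$ is odd, $G$ acts freely on the set of unordered pairs $\{i,j\}$. We will modify $H_0$ in one overlap from each $G$-orbit, and transport the modification to the others by $G$.

Fix such a pair. Choose $\theta_0\in\R$ and $0<\kappa<\eta$ so that $\Theta_{ij}$ lies in the image of the interval $[\theta_0+\kappa,\theta_0+1-\kappa]$. Let $r\in\C^{n-1}$ collect the coordinates other than $z_i$ and $z_j$. The part $O$ of the overlap where $\frac1{2\pi}\arg(z_i/z_j)\ne\theta_0$ modulo $\Z$ is parametrized by the unit vectors
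\begin{equation}
(z_i,z_j,r)=\Big(\sqrt{\tfrac{1-|r|^2}2+b}\;e^{\pi i\theta},\ \sqrt{\tfrac{1-|r|^2}2-b}\;e^{-\pi i\theta},\ r\Big),
\end{equation}
where
\begin{equation}
\theta_0<\theta<\theta_0+1,\qquad 2|b|<s,\qquad s:=\tfrac13-|r|^2=I_i+I_j-\tfrac23 .
\end{equation}
In these coordinates, $\omega'$ is the sum of $db\wedge d\theta$ and $1/\pi$ times the standard form on $\C^{n-1}$. The flow of $s$ fixes $(b,\theta)$ and rotates $r$ with period $1$. By (\ref{eq:k}) and the choice of $k$, on $O$ we have
\begin{equation}\label{eq:H0}
H_0\le s,\qquad\text{and}\qquad H_0=s-2\eta\ \text{ wherever }\ 2|b|\le s-4\eta .
\end{equation}

\emph{Step 3: lowering the function on the slits.} Choose a smooth convex function $V\ge0$ on $(\theta_0,\theta_0+1)$ that vanishes exactly on $[\theta_0+\kappa,\theta_0+1-\kappa]$ and tends to infinity at both ends. The positive level sets of $b^2+V(\theta)$ in the strip $\R\times(\theta_0,\theta_0+1)$ are smooth circles. Let $A(b,\theta)$ be the area enclosed by the level set through $(b,\theta)$.

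The function $A$ is continuous and proper on the strip. It is smooth where it is positive, and there all its orbits have minimal period $1$. Viewed as a function on $O$, it vanishes on $S_{ij}\subset O$. The level set through $(b,\theta)$ encloses a rectangle of area $2|b|(1-2\kappa)$. Since $|b|<\frac16$ on $O$, this gives
\begin{equation}\label{eq:A}
2|b|\le A+\eta .
\end{equation}

Let $T=\{A+8\eta\le H_0+\eta\}\subset O$. By (\ref{eq:H0}) and (\ref{eq:A}), on $T$ we have $A\le s-7\eta$ and $2|b|\le s-6\eta$. Hence $T$ is compact, and $H_0=s-2\eta$ in a neighbourhood of $T$. Define
\begin{equation}
H_1={\min}_\eta(H_0,A+8\eta)\qquad\text{on }O .
\end{equation}
This agrees with $H_0$ outside $T$. Make this modification equivariantly in all overlaps, and put $H_1=H_0$ elsewhere. The function $H_1$ is continuous and $G$-invariant. It is at most $8\eta$ wherever $A=0$, and it vanishes where all $I_j\le\frac13$. Therefore $\{H_1>8\eta\}$ is contained in $U$, and $H_1$ is smooth on this set.

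\emph{Step 4: the periodic orbits.} Consider an orbit of $H_1$ in $\{H_1>8\eta\}$. If it meets none of the sets $T$ or their translates, it is an orbit of $H_0$. Otherwise we may assume that it meets $T$. Near $T$, the function $H_1$ depends only on the Poisson commuting functions $A$ and $s$, and $T$ is defined by the inequality $A\le s-9\eta$. So the orbit stays in $T$. Its $(b,\theta)$ component follows the flow of $A$ and its $r$ component follows the flow of $s$, each at a constant speed in $[0,1]$.

In both cases a nonconstant periodic orbit has period at least $1$. In both cases the set
\begin{equation}\label{eq:label}
\{j\in\Z/p\mid I_j>\tfrac13\}
\end{equation}
is constant along the orbit.

Choose a smooth function $\chi:\R\to\R$ with $0\le\chi'<1$ that vanishes on $(-\infty,9\eta]$ and equals $\frac23-12\eta$ on $[\frac23-2\eta,\infty)$. Put $H=\chi\circ H_1$. This function is smooth and $G$-invariant, with compact support in $U$. At the points $[g^jv]$ we have $H_1=\frac23-\eta$, so $H$ equals its maximum $\frac23-12\eta$ near them. Since $\chi'<1$, its nonconstant periodic orbits have period greater than $1$.

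It remains to check that no shorter orbits appear in the quotient. On $U$ the set (\ref{eq:label}) has one or two elements. As $p$ is odd, no nontrivial translation of $\Z/p$ preserves it. So $G$ acts freely on $U$, and no orbit of $H$ joins a point to its image under a nontrivial element of $G$. Every periodic orbit in $U/G$ therefore lifts to a periodic orbit with the same period.
\end{proof}

\subsection{Computation of the capacity (proof of Theorem \ref{thm:main}(2))}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $H$ from Proposition \ref{prop:hamiltonian}, and apply Proposition \ref{prop:embedding} with $Q=\supp H$. The function $tH\circ\varphi^{-1}$ is $G$-invariant and has compact support in $\CP^n\setminus D$. Its flow with respect to $\omega$ is equivariantly conjugate to the flow of $H$ with respect to $\omega'$. So it descends to an admissible function on $M$, and
\begin{equation}
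\cHZ(M,\omega)\ge t\big(\tfrac23-12\eta\big).
\end{equation}
Let $t\to1$ and $\eta\to0$, and combine this with part (1).
\end{proof}

\section{The examples}\label{sec:examples}
\subsection{Flat tori (proof of Theorem \ref{thm:tori})}
Let $\Delta=\{I_1,\dots,I_n\ge0,\ I_1+\dots+I_n\le1\}$ be the standard simplex, and let $D_0\subset\CP^n$ be the union of the coordinate hyperplanes. Action-angle coordinates identify $\CP^n\setminus D_0$ with $(\R^n/\Z^n)\times\Int\Delta$. Under this identification, translations of the torus correspond to diagonal unitary matrices.

\begin{proof}[Proof of Theorem \ref{thm:tori}]
(1) By scaling we may assume that $\sum_i\ell_\Omega(v_i)=1$. Let $\Lambda'\subset\Z^n$ be the lattice with basis $v_1,\dots,v_n$. The functions $I_i=\ell_\Omega(v_i)-\langle\xi,v_i\rangle$, $0\le i\le n$, are positive on $\Int\Omega$ and add up to $1$. Together with their conjugate angles, they embed $(\R^n/\Lambda')\times\Int\Omega$ symplectically in $\CP^n\setminus D_0$.

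Choose a subgroup $G\subset\Z^n/\Lambda'$ of prime order $p$. It acts on $\CP^n$ by diagonal matrices. We may choose its generator to be $g=\diag(1,\zeta^{a_1},\dots,\zeta^{a_n})$ with $a_k=1$ for some $k$. Then $f=x_0^{p-1}x_k$ and $D=D_0$ satisfy the assumptions of Theorem \ref{thm:main}. An admissible function on $\Int X_\Omega$ lifts to an admissible function on the finite cover $((\R^n/\Lambda')\times\Int\Omega)/G$, which is an open subset of $M$. By Theorem \ref{thm:main}(1), its maximum is at most $2/3$.

(2) Put $a_k=k$ for $1\le k\le p-1$ and $a_k=0$ for $p\le k\le n$. Let $g=\diag(1,\zeta^{a_1},\dots,\zeta^{a_n})$, $f=x_0^{p-1}x_1$ and $D=D_0$. Then
\begin{equation}\label{eq:lattice}
M=(\R^n/\Lambda)\times\Int\Delta,\qquad\Lambda=\Z^n+\Z\cdot\tfrac1p(a_1,\dots,a_n),
\end{equation}
and $\cHZ(M)=2/3$ by Theorem \ref{thm:main}(2). Translate $\Delta$ so that its barycentre is the origin, and choose a basis of $\Lambda$. This presents $M$ as $\Int X_\Omega$ for a simplex $\Omega$. We continue to compute in the coordinates of (\ref{eq:lattice}). For $v=(t_1,\dots,t_n)\in\Lambda$, with $t_0=0$, we have
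\begin{equation}\label{eq:length}
\ell_\Omega(v)=\max_{0\le k\le n}t_k-\frac1{n+1}\sum_{k=0}^nt_k .
\end{equation}

Let $v_1,\dots,v_n$ be the negatives of the standard basis vectors, and let $v_0=(1,\dots,1)$. These vectors add up to zero and generate a subgroup of index $p$ in $\Lambda$. Each has length $1/(n+1)$, so their lengths add up to $1$.

Finally, $\ell_\Omega(v)+\ell_\Omega(-v)=\max_kt_k-\min_kt_k$. This is at least $1$ if $v\in\Z^n\setminus\{0\}$. If $v\in\Lambda\setminus\Z^n$, then the integers $pt_0,\dots,pt_{p-1}$ are distinct modulo the prime $p$, so it is at least $(p-1)/p$. Equality holds for $v=\frac1p(a_1,\dots,a_n)$. Hence $w(\Omega)=(p-1)/p$.
\end{proof}

\subsection{Sums of actions (proof of Corollary \ref{cor:actions})}
\begin{proof}[Proof of Corollary \ref{cor:actions}]
In both examples $p=5$, $n=4$ and $g=\diag(1,\zeta,\dots,\zeta^4)$.

(1) Let $\Omega$ be the simplex just constructed. For $v\in\Lambda$, each $t_k$ lies in $\frac15\Z$ and $\sum_kt_k$ is an integer. So $\ell_\Omega(v)\in\frac15\Z$ by (\ref{eq:length}). Choose a convex body $\Omega'$ with smooth, positively curved boundary such that $\frac{19}{20}\Omega\subset\Omega'\subset\Omega$. Then
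\begin{equation}
\tfrac{19}{30}\le\cHZ(X_{\Omega'})\le\tfrac23 .
\end{equation}
Any sum of lengths of closed geodesics of $\ell_{\Omega'}$ lies in $[\frac{19}{20}\cdot\frac k5,\frac k5]$ for some integer $k\ge0$. It is therefore at most $\frac35<\frac{19}{30}$ or at least $\frac{19}{25}>\frac23$.

(2) Let
\begin{equation}
f=\sum_{j\in\Z/5}x_j^4x_{j+1},\qquad D=\{f=0\}.
\end{equation}
Then $f\circ g=\zeta f$, so $\cHZ(M,\omega)=2/3$ by Theorem \ref{thm:main}.

The hypersurface $D$ is smooth. Indeed, at a critical point of $f$ the monomials $m_j=x_j^4x_{j+1}$ satisfy $4m_j+m_{j-1}=0$ for all $j$, so they all vanish. The equations $4x_j^3x_{j+1}+x_{j-1}^4=0$ then force $x=0$.

Let $\Sigma\to D$ be the unit normal circle bundle. The normal bundle has Chern class $5[\omega]$. So $\Sigma$ carries a $G$-invariant contact form $\alpha$ such that $d\alpha$ is the pullback of $\omega|_D$ and the Reeb flow rotates the fibres with period $1/5$. By the equivariant symplectic neighbourhood theorem, a neighbourhood of $D$, with $D$ removed, is equivariantly symplectomorphic to the standard model
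\begin{equation}
\big((1-\epsilon,1)_\rho\times\Sigma,\ d(\rho\alpha)\big),
\end{equation}
see for instance \cite{Bir01} for this model. Adding $\{1\}\times\Sigma$ gives a compact symplectic manifold $W$ with interior $\CP^4\setminus D$.

The form $\omega$ is exact on $\CP^4\setminus D$. Also $H^1(\Sigma;\R)=0$, by the Lefschetz hyperplane theorem and the Gysin sequence. So $\omega$ has a primitive on $W$ that equals $\rho\alpha$ near the boundary, and by averaging we may take it to be $G$-invariant. This makes $W$ a Liouville domain.

A nontrivial element of $G$ fixes only the five coordinate points of $\CP^4$. At the $j$-th of these, $x_{j+1}/x_j$ is a coordinate on the normal line of $D$, and $g$ multiplies it by $\zeta$. So $G$ acts freely on $\Sigma$, and $W/G$ is a Liouville domain with interior $M$ and periodic Reeb flow. The fifth iterate of a closed Reeb orbit in $\Sigma/G$ lifts to a closed Reeb orbit in $\Sigma$. Hence all actions lie in $\frac1{25}\Z$. After multiplying the Liouville form by $25$, all actions are integers and the capacity is $50/3$.
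\end{proof}

\begin{thebibliography}{BFMN11}
\bibitem[BFMN11]{BFMN11} T. Baier, C. Florentino, J. M. Mour\~ao, and J. P. Nunes. \textit{Toric K\"ahler metrics seen from infinity, quantization and compact tropical amoebas}. J. Differential Geom. \textbf{89} (2011), 411--454.

\bibitem[BBZ24]{BBZ24} G. Benedetti, J. Bimmermann, and K. Zehmisch. \textit{Symplectic capacities of disc cotangent bundles of flat tori}. Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem[BS26]{BS26} J. Bimmermann and B. Sohn. \textit{Hofer--Zehnder capacity as a geodesic selector}. arXiv:2608.20177 (2026).

\bibitem[Bir01]{Bir01} P. Biran. \textit{Lagrangian barriers and symplectic embeddings}. Geom. Funct. Anal. \textbf{11} (2001), 407--464.

\bibitem[FH22]{FH22} J. W. Fish and H. Hofer. \textit{Almost existence from the feral perspective and some questions}. Ergodic Theory Dynam. Systems \textbf{42} (2022), 792--834.

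\bibitem[Gro85]{Gro85} M. Gromov. \textit{Pseudo holomorphic curves in symplectic manifolds}. Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HV92]{HV92} H. Hofer and C. Viterbo. \textit{The Weinstein conjecture in the presence of holomorphic spheres}. Comm. Pure Appl. Math. \textbf{45} (1992), 583--622.

\bibitem[HZ90]{HZ90} H. Hofer and E. Zehnder. \textit{A new capacity for symplectic manifolds}. Analysis, et cetera. Academic Press, 1990.

\bibitem[HZ94]{HZ94} H. Hofer and E. Zehnder. \textit{Symplectic invariants and Hamiltonian dynamics}. Birkh\"auser, 1994.

\bibitem[Hut11]{Hut11} M. Hutchings. \textit{Quantitative embedded contact homology}. J. Differential Geom. \textbf{88} (2011), 231--266.

\bibitem[Iri14]{Iri14} K. Irie. \textit{Hofer--Zehnder capacity of unit disk cotangent bundles and the loop product}. J. Eur. Math. Soc. \textbf{16} (2014), 2477--2497.

\bibitem[Lu06]{Lu06} G. Lu. \textit{Gromov--Witten invariants and pseudo symplectic capacities}. Israel J. Math. \textbf{156} (2006), 1--63.

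\bibitem[MS12]{MS12} D. McDuff and D. Salamon. \textit{$J$-holomorphic curves and symplectic topology}. Second edition. American Mathematical Society, 2012.

\bibitem[Pra23]{Pra23} R. Prasad. \textit{Invariant probability measures from pseudoholomorphic curves I}. J. Mod. Dyn. \textbf{19} (2023).

\bibitem[Sch05]{Sch05} F. Schlenk. \textit{Embedding problems in symplectic geometry}. De Gruyter, 2005.

\bibitem[Sik94]{Sik94} J.-C. Sikorav. \textit{Some properties of holomorphic curves in almost complex manifolds}. Holomorphic curves in symplectic geometry. Progr. Math. \textbf{117}. Birkh\"auser, 1994, 165--189.

\bibitem[Tra95]{Tra95} L. Traynor. \textit{Symplectic packing constructions}. J. Differential Geom. \textbf{42} (1995), 411--429.
\end{thebibliography}
\end{document}
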